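\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\DD}{\mathbb D}
\newcommand{\cO}{\mathcal O}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\rL}{\mathrm L}
\newcommand{\rR}{\mathrm R}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\Coh}{Coh}
\DeclareMathOperator{\Pic}{Pic}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{mthm}{Main Theorem}
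\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{step}{Step}

\title{Higher-rank instantons on Fano threefolds of low genus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Comaschi and Faenzi found the ranks and charges of slope-stable instanton bundles on Fano threefolds of Picard rank one, leaving out four types of threefolds of index one. We solve the problem for every threefold of three of these types, and for the very general threefold of the fourth.

The answer follows the known pattern only in genus four. On a smooth quartic threefold, a slope-stable instanton bundle of rank $2n$ and charge $k$ exists exactly when $k\ge-\max\{\lfloor n/11\rfloor,\lfloor (n-10)/9\rfloor\}$ or $(n,k)=(3,-1)$. On a double quadric the condition is $k\ge 2n$ or $(n,k)=(1,0)$. On a very general sextic double solid it is $k\ge 1-n$.
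\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Instanton bundles entered algebraic geometry through the construction of Atiyah, Drinfeld, Hitchin and Manin on $\PP^3$, see \cite{ADHM}. Faenzi \cite{Fae} and Kuznetsov \cite{Kuz2} carried the rank-2 theory over to Fano threefolds of Picard rank one. Comaschi and Faenzi \cite{CF} then treated arbitrary rank, and asked which topological types contain a slope-stable instanton bundle.

In this article we deal with the threefolds on which their answer is incomplete. All of them are \textbf{prime}: they are smooth complex Fano threefolds $X$ whose Picard group is generated by $H=-K_X$. The genus $g$ is defined by $H^3=2g-2$. For these threefolds, the definition of \cite{CF} reads as follows.

\begin{definition}
An \textbf{instanton sheaf} is a torsion-free slope-semistable sheaf $E$ with $\ch(E)=\ch(R\mathcal Hom(E,\cO_X(-1)))$ and $H^1(E(-t))=H^2(E(t))=0$ for $t=0,1$.
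\end{definition}

Such a sheaf has even rank $2n$, and
\[
\ch(E)=n\ch(F_0)-k\ch(\cO_l(-1)),
\]
where $l$ is a line and $F_0$ is a rank-2 instanton with the least second Chern class. The integer $k$ is the \textbf{charge}, and $E$ is called an $(n,k)$-instanton.

Suppose that $g\ge4$ and that, if $g=4$, the quadric containing $X$ is smooth. By \cite[Main Theorem 1]{CF}, for $n\ge2$ slope-stable $(n,k)$-instanton bundles exist precisely when $k\ge n$ for even $g$, and when $k\ge1$ for odd $g$. The proofs of both halves of this statement, \cite[Lemma 4.11 and Theorem 4.13]{CF}, leave out four types of threefolds. These are the intersections of a singular quadric and a cubic in $\PP^5$, the double covers of a quadric threefold, the quartic threefolds and the sextic double solids. In this order, $c_2(F_0)$ equals $3,2,3,3$, and we use these values to define the charge.

\begin{mthm}\label{main}
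Let $X$ be a smooth threefold as below, and let $n\ge1$. Then $X$ carries a slope-stable $(n,k)$-instanton bundle if and only if:
\begin{itemize}
\item[$(\heartsuit)$] $k\ge n$ or $(n,k)=(1,0)$, when $g=4$ and $X$ lies in a singular quadric;
\item[$(\clubsuit)$] $k\ge 2n$ or $(n,k)=(1,0)$, when $X$ is a double quadric;
\item[$(\diamondsuit)$] $k\ge-\max\left\{\left\lfloor\frac n{11}\right\rfloor,\left\lfloor\frac{n-10}9\right\rfloor\right\}$ or $(n,k)=(3,-1)$, when $X$ is a quartic;
\item[$(\spadesuit)$] $k\ge1-n$, when $X$ is a very general sextic double solid.
\end{itemize}
\end{mthm}

So the formula of \cite{CF} persists in genus four and fails for each of the three types of genus at most three. On quartics and double solids the minimal charge is not even bounded below. The isolated case in $(\diamondsuit)$ is the bundle $\Omega^2_{\PP^4}(2)|_X$. On a quartic $\chi(E,E)=-2nk$, so every stable instanton of negative charge is obstructed. For sheaves that need not be locally free, we obtain the next result.

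\begin{mthm}\label{main2}
The bounds $(\heartsuit)$ and $(\clubsuit)$ hold for all slope-stable instanton sheaves with $n\ge2$. The bound $(\spadesuit)$ holds for all instanton sheaves on every smooth sextic double solid. On a smooth quartic, $(n,k)$-instanton sheaves exist if and only if $k\ge-n/3$, and the slope-stable ones other than $\Omega^2_{\PP^4}(2)|_X$ satisfy $k\ge-n/9$.
\end{mthm}

Two points remain open. We do not prove existence on special sextic double solids. On a quartic, we determine the minimal charge of slope-stable sheaves, as opposed to bundles, only up to two units.

\medskip

Most of the work concerns the quartic. The orthogonal of $\cO_X$ in the derived category has a rotation functor whose square, suitably shifted, exchanges $n$ and $k$. We get the lower bound by applying this square to an instanton and studying the resulting complex. The main tool is a stability condition of Gepner type in the sense of Toda \cite{Tod}. Such conditions were recently constructed by Wu \cite{Wu} and by Aravena, Liu and Tevelev \cite{ALT}. We need to compare one of them with slope stability, so we build it from tilt stability with the method of \cite{BLMS}. The inequality required for this is obtained by the technique of Feyzbakhsh \cite{Fey} and Li \cite{Li}, see also \cite{Kos}.

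The way we raise the rank and the charge of unobstructed bundles follows \cite{Fae,CF}. The bundles of negative charge come from explicit constructions. We make no claim of novelty in rank two, for which we refer to \cite{CFK,CF} and, on general double solids, to \cite{Vac}. Some ACM bundles of higher rank on quartics are studied in \cite{AM}.

\medskip

Here is the plan of the article. In \S\ref{gen} we collect the deformation arguments and bound the second Chern character. In \S\ref{quadric} we prove $(\heartsuit)$ and $(\clubsuit)$. The lower bound on quartics is established in \S\ref{bound}, and \S\ref{exist} shows that it is sharp. Double solids are treated in \S\ref{solid}.

\section{Generalities}\label{gen}

\subsection{Preliminaries}
Let $X$ be a prime Fano threefold, $d=H^3$ and $\cO=\cO_X$. For sheaves, ``stable'' and ``semistable'' refer to the slope unless we say otherwise. For $F\in D^b(X)$ we put
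\[
r=\ch_0(F),\quad cH=\ch_1(F),\quad e=\frac{H\ch_2(F)}d,\quad I=c+\frac r2,\quad s=r+de,
\]
and $\mu=c/r$. The restriction of $F$ to a smooth $S\in|H|$ has Mukai vector $(r,cH,s)$, so
\begin{equation}\label{rr}
\chi(F)-\chi(F(-1))=r+s.
\end{equation}
If $X$ is a quartic or a double solid, then $\Pic(S)=\Z H$ for very general $S$. For a double solid the usual monodromy proof applies, since the singular sections are parametrised by the irreducible dual of the branch surface.

Write $\DD F=R\mathcal Hom(F,\cO(-1))$, so that $H^i(\DD F)=H^{3-i}(F)^*$. Let $\cA=\cO^\perp$ be the category of \textbf{acyclic} objects. A semistable sheaf $E$ is an instanton if and only if $I(E)=0$, $E\in\cA$ and $H^1(E(-1))=H^2(E(1))=0$. In that case $H^1(E(-t))=0$ for all $t\ge0$, by \cite[Lemma 2.1]{CF}. We have $s(E)=ns_0-k$, with $s_0=2,2,1,0$ for our four types. Riemann--Roch gives, for two instantons,
\begin{equation}\label{euler}
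\chi(E,E')=ns'+n's-(g-1)nn'.
\end{equation}

The mutations through $\cO$ are defined by the triangles
\[
H^\bullet(F)\otimes\cO\to F\to\rL F,\qquad \rR F\to F\to\Ext^\bullet(F,\cO)^*\otimes\cO.
\]
The functor $\rL$ is left adjoint to the inclusion of $\cA$. The \textbf{rotation} $\Phi F=\rL(F(1))$ is an autoequivalence of $\cA$. Its inverse is $\Phi^{-1}F=(\rR F)(-1)$, and $\DD\Phi=\Phi^{-1}\DD$.

A sheaf $E$ is \textbf{unobstructed} if $\Ext^2(E,E)=0$. A line is \textbf{ordinary} if its normal bundle is $\cO_l\oplus\cO_l(-1)$. We will use that a reflexive semistable sheaf with $c=e=0$ on $X$, or on $\PP^3$, is trivial, see \cite[Theorem 2]{Sim}.

\subsection{Deformations of direct sums}

\begin{lemma}\label{limit}
Let $E_0$ be a polystable bundle on $X$ or on a polarised K3 surface, and let $E$ be a small deformation of $E_0$. Then $E$ is semistable, and each saturated subsheaf of $E$ of the same slope is a subbundle, which is a small deformation of a direct summand of $E_0$.

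Suppose that $E_0=E_1\oplus E_2$, with $E_1\not\simeq E_2$ stable.
\begin{enumerate}[label=\roman*)]
\item If a deformation of $E_0$ over a smooth curve has Kodaira--Spencer class with non-zero components in $\Ext^1(E_1,E_2)$ and $\Ext^1(E_2,E_1)$, then its general member is stable.
\item If $\ext^2(E_0,E_0)<\min\{\ext^1(E_1,E_2),\ext^1(E_2,E_1)\}$, then $E_0$ deforms to a stable bundle.
\end{enumerate}
\end{lemma}

\begin{proof}
Semistability is open. Take bundles $E_t$ tending to $E_0$, with saturated subsheaves $F_t$ of the same slope. By boundedness we may assume that the rank $p$ and the determinant $D$ of $F_t$ are constant. After rescaling, a subsequence of the maps $D\to\bigwedge^pE_t$ tends to a non-zero map $D\to\bigwedge^pE_0$. The target is polystable with the slope of $D$, so this map vanishes nowhere. Hence the $F_t$ are eventually subbundles. They tend to a subbundle of $E_0$ of the same slope, which is a direct summand.

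Now let $\{i,j\}=\{1,2\}$. Since $\Hom(E_i,E_j)=0$, the relative Quot scheme at $E_i\subset E_0$ embeds in the versal deformation space of $E_0$. Its tangent space is the kernel of $\Ext^1(E_0,E_0)\to\Ext^1(E_i,E_j)$. By the first part, all deformations outside these two subspaces are stable. The curve in i) is tangent to neither of them. In ii), both have dimension less than $\ext^1(E_0,E_0)-\ext^2(E_0,E_0)$, hence less than that of the versal space.
\end{proof}

\subsection{Raising the rank and the charge}
For an integral rational curve $C\subset X$, let $T_C$ be the push-forward of $\cO_{\PP^1}(-1)$ from its normalisation. It is acyclic, and $\DD(T_C[-1])\simeq T_C[-1]$. The next lemma is in the spirit of \cite{Fae,CJ}.

\begin{lemma}\label{hull}
Let $G$ be a rank-2 instanton bundle, $C$ a line or a smooth conic, and $G'$ the kernel of a surjection $G\to T_C$. A small deformation $G''$ of $G'$ that is not locally free is the kernel of a small deformation of $G\to T_C$.
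\end{lemma}

\begin{proof}
The sheaf $Q=G''^{**}/G''$ has no sections, while $\chi(Q)=c_3(G''^{**})/2\ge0$. So $Q$ is acyclic and $G''^{**}$ is locally free. Semicontinuity of the length of the singularities on a general $S\in|H|$ gives $\deg Q\le\deg C$. Equality holds, because the support of $Q$ specialises to a non-zero cycle on $C$. A limit of the bundles $G''^{**}$ in the moduli space of stable sheaves thus has the Chern character of $G$ and receives a non-zero map from $G'$. Hence it is $G$, and $Q$ tends to $G/G'=T_C$.
\end{proof}

\begin{proposition}\label{raise}
Let $U$ be an unobstructed rank-2 instanton bundle with $\chi(U,U)<0$. Let $l$ be a line at which the Hilbert scheme has dimension one, with $h^1(\cN_l)\le1$ and $H^1(U|_l)=0$. If $l$ is not ordinary, assume also that $H^1(U|_C)=0$ for some smooth conic $C$ with trivial normal bundle.

Then, for all $n\ge1$ and $t\ge0$, there are lines and conics $C_i$ of total degree $t$ such that $U^n\oplus\bigoplus T_{C_i}[-1]$ has arbitrarily small deformations that are stable instanton bundles.
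\end{proposition}

\begin{proof}
We begin with $n=1$. Let $G$ be an unobstructed rank-2 instanton bundle with
\begin{equation}\label{mutual}
\Ext^2(U,G)=\Ext^2(G,U)=0.
\end{equation}
Let $C$ be either $l$ or a conic as above, with $H^1(G|_C)=0$. There is a surjection $G\to T_C$. Its kernel $G'$ is an extension of $G$ by $T_C[-1]$, so it degenerates to $G\oplus T_C[-1]$. For $F=U,G$ the groups $\Ext^1(F,T_C)$ and $\Ext^3(T_C,F)$ vanish. Therefore $G'$ satisfies \eqref{mutual}, and $\Ext^2(G',G')$ is the cokernel of
\[
\Ext^2(T_C,G)\to\Ext^2(T_C,T_C)\simeq H^0(\det\cN_C)\oplus H^1(\cN_C).
\]
For a conic this is a surjection $H^0(\cO_C^2)\to H^0(\cO_C)$. For $l$ we get $\ext^2(G',G')\le h^1(\cN_l)$.

By \eqref{euler}, the moduli space at $G'$ has dimension at least $\ext^1(G,G)+2\deg C$. By Lemma \ref{hull}, the sheaves near $G'$ that are not locally free depend on at most $\ext^1(G,G)+2\deg C-1$ parameters. So $G'$ deforms to an instanton bundle.

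If $l$ is ordinary, we always take $C=l$. This can be repeated: the derived restriction of $T_l$ to $l$ has $H^0=H^1(\cN_l^*(-1))=0$, so that of $G'$ has $H^1=0$, and this is an open condition. Otherwise we use $\lfloor t/2\rfloor$ general deformations of the conic, which are disjoint from each other and from $l$, and finally $l$ if $t$ is odd. Starting from $G=U$, we reach a bundle $E$ satisfying \eqref{mutual} and $\ext^2(E,E)\le\min\{1,t\}$.

Suppose now that $E$ is a stable bundle with these two properties, constructed for $n-1$. Choose a small deformation $U'\not\simeq E$ of $U$. Then $-\chi(U',E)=-\chi(E,U')\ge1+t$, while $\ext^2(E\oplus U',E\oplus U')\le t$. We conclude by Lemma \ref{limit} ii) and semicontinuity.
\end{proof}

\subsection{A bound on the second Chern character}
Let $\Coh^b$ be the heart generated by the torsion sheaves, the semistable sheaves of slope $>b$, and the shifts by one of those of slope $\le b$. For $w>b^2/2$ we have the tilt slope $\nu_{b,w}=(e-wr)/(c-br)$. We use the following facts from \cite{BMT,BMS}.
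\begin{itemize}
\item Tilt-semistable objects satisfy $\Delta=c^2-2re\ge0$.
\item The walls for an object lie on lines through its point $(x,y)=(c/r,e/r)$. Its stable factors on a wall have smaller $\Delta$.
\item For $w\gg0$, semistable objects of positive rank are semistable sheaves. Conversely, a sheaf of slope $>b$ whose stable factors all have the same point is semistable for $w\gg0$. Semistable objects of negative rank have reflexive semistable $\cH^{-1}$, and $\cH^0$ of dimension at most one.
\item The shifted derived dual preserves semistability of finite slope, up to zero-dimensional sheaves, changing $b$ to $-b$.
\end{itemize}

\begin{proposition}\label{bg}
Let $\kappa=1/6$ if $X$ is a quartic and $\kappa=1/2$ if $X$ is a sextic double solid. A torsion-free semistable sheaf with $|\mu|\le1/2$ satisfies $e\le-\kappa|c|$.
\end{proposition}

\begin{proof}
For $c=0$ this is Bogomolov's inequality. Put $f(x)=\max\{-\kappa x,\ x-\frac12-\kappa(1-x)\}$. Call a semistable sheaf \emph{bad} if $0<x<1$ and $y>f(x)$. By duality it suffices to exclude bad sheaves.

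Suppose that an object with $0<x<1$ and $y\ge f(x)$ has a wall at $(0,w)$ with $w>0$. One of its stable factors has a larger ratio $r/c$. The point of this factor lies strictly between $(0,w)$ and $(x,y)$, hence strictly above the graph of the convex function $f$. Increasing $w$ and repeating, we find a bad sheaf with smaller $\Delta$.

Let $E$ be bad with minimal $\Delta$. We may take it stable and reflexive. Then $E^*(1)$ is bad as well, with the same $\Delta$ and with point $(x',y')=(1-x,y-x+\frac12)$. So we may assume $x\le1/2$. By the above, $E$ and $E^*(1)$ are $\nu_{0,w}$-semistable for all $w>0$, and so is $E(-1)[1]$.

Let $S\in|H|$ be very general. In $\Coh^0$ the sheaf $E|_S$ is an extension of $E(-1)[1]$ by $E$, and a sheaf of slope $\mu$ on $S$ has tilt slope $\mu-\frac12$. Hence the Harder--Narasimhan slopes of $E|_S$ lie between
\[
\frac12+\frac{y-w}x\qquad\text{and}\qquad\frac12-\frac{y'-w}{x'}.
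\]
If these numbers agree for some $w>0$, then $E|_S$ is semistable. Otherwise the first is always the smaller one. Letting $w$ tend to $0$, we then see that all the slopes lie in the open interval $(\frac12-\kappa,\frac12+\kappa)$.

A stable factor of $E|_S$, of rank $r_i$ and with point $(x_i,y_i)$, has Mukai square at least $-2$. This means
\[
y_i\le x_i^2/2-(1-r_i^{-2})/d.
\]
On a quartic, this excludes that $E|_S$ is semistable with $x\le1/3$, for then $r_i\ge3$. So in all cases $|x_i-\frac12|<\kappa$. We claim that $y_i\le x_i/2-1/4-\kappa/2$. On a double solid this follows from $x_i(1-x_i)\ge r_i^{-2}$. On a quartic it is immediate for $r_i\ge3$. For $r_i=2$ the Mukai square is divisible by $4$, so $y_i\le-1/8$. Averaging gives $y\le x/2-1/4-\kappa/2\le-\kappa x$, a contradiction.
\end{proof}

\begin{corollary}\label{first}
An $(n,k)$-instanton sheaf has $k\ge-n/3$ on a quartic, and $k\ge1-n$ on a sextic double solid.
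\end{corollary}

\begin{proof}
Proposition \ref{bg} gives $k\ge-n/3$ and $k\ge-n$, respectively. Suppose that $k=-n$ on a double solid. Then $E(1)$ has point $(\frac12,-\frac14)$ and, by the previous proof, no wall at any $(0,w)$. By continuity it is tilt-semistable at $(-\frac12,\frac14)$. There $\cO$ is stable of the same slope, and $h^0(E(1))\ge\chi(E(1))=3n$. So the cone $Y$ of $3n$ independent sections $\cO^{3n}\to E(1)$ is tilt-semistable, with $\chi(Y)=0$.

The invariants $r,c,e$ of $Y$ are those of $\cO(-1)^n[1]$. Thus $\Delta(Y)=0$ and $Y$ has no walls. It follows that $\cH^{-1}(Y)\simeq\cO(-1)^n$ and that $\cH^0(Y)$ has finite length. Then $\chi(Y)\ge n$, which is absurd.
\end{proof}

\section{Instantons on covers of a quadric}\label{quadric}

In this section $X$ is a double quadric, or has genus four and lies in a singular quadric. In the second case this quadric is a cone whose vertex is a point outside $X$. So in both cases there is a finite map $\pi$ onto a smooth quadric threefold, of degree $g-1$. The pull-back $F_0$ of the spinor bundle is a stable instanton with $c_2=g-1$, and we have
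\begin{equation}\label{spinor}
0\to F_0\to\cO^4\to F_0(1)\to0.
\end{equation}

\begin{lemma}\label{quadbound}
Let $E\not\simeq F_0$ be a stable $(n,k)$-instanton that is locally free or has $n\ge2$. Then $k\ge(5-g)n$.
\end{lemma}

\begin{proof}
Stability gives $\Hom(F_0,E)=\Hom(E,F_0)=0$. By \eqref{spinor} and Serre duality, $\Ext^2(F_0,E)\simeq\Hom(E,F_0)^*$. Hence $0\ge\chi(F_0,E)=(5-g)n-k$.
\end{proof}

\begin{lemma}\label{dq}
Every double quadric carries a $(1,2)$-instanton bundle $U$ satisfying the hypotheses of Proposition \ref{raise}.
\end{lemma}

\begin{proof}
\setcounter{step}{0}
\begin{step}[Find lines and conics]
As a specialisation of quartics, $X$ contains lines, and each of them moves. They do not cover $X$, and the quadric contains no plane, so their Hilbert scheme is a curve. The ramification surface is of general type, so a general line $l$ is not contained in it. Then $\cN_l$ embeds in $\cN_{\pi(l)}=\cO_l\oplus\cO_l(1)$, whence $h^1(\cN_l)\le1$.

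A stable map of genus zero and degree two through a general point $p$ is an immersion of $\PP^1$ with trivial normal bundle. The number of such maps is thus a Gromov--Witten invariant. It equals the number of conics through a general point of a general quartic, which is $972$ by \cite{CMW}. A map that does not project isomorphically to a conic has as its image the preimage of a line through $\pi(p)$ tangent to the branch surface. On the conic of lines through $\pi(p)$, these lines are the zeros of a discriminant of degree $24$. So there is a smooth conic $C$ with trivial normal bundle, isomorphic to $\pi(C)$. We take it disjoint from $l$. Put $T=T_C$. Then $F_0|_C\simeq T\otimes\Sigma$ with $\dim\Sigma=2$.
\end{step}

\begin{step}[Compute the obstructions of an elementary transformation]
By \eqref{spinor} and \eqref{euler}, $\Ext^i(F_0,F_0)$ is $\C$ for $i=0,2$ and vanishes otherwise. For $0\ne\varphi\in\Sigma^*=\Hom(F_0,T)$, put $G_\varphi=\ker\varphi$. As in Proposition \ref{raise}, $\Ext^2(G_\varphi,G_\varphi)$ is the cokernel of
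\[
\Sigma=\Ext^2(T,F_0)\to\Ext^2(T,T)\oplus\Ext^2(F_0,F_0)=\C^2,\qquad\psi\mapsto(\varphi(\psi),\varphi(A\psi)).
\]
Here $A\colon\Ext^2(T,F_0)\to\Ext^3(T,F_0(-1))=\Sigma$ is composition with the class of \eqref{spinor}, which spans the Serre dual of $\Ext^2(F_0,F_0)$. The map $A$ is invertible, because $T$ is acyclic. It is trace-free, because $H^1(\cO(-1))=0$. So it has distinct eigenvalues, and the determinant $\varphi\wedge\varphi A$ has two simple zeros on $\PP(\Sigma^*)$.
\end{step}

\begin{step}[Deform at an obstructed point]
Let $\varphi$ be one of these zeros. Then $\ext^2(G_\varphi,G_\varphi)=1$ and $\ext^1(G_\varphi,G_\varphi)=4$, so the moduli space is locally defined by one equation in $\C^4$. Varying $C$ and $\varphi$ gives a smooth threefold $\{z=0\}$ inside it, and the equation has the form $zu$. Along this threefold, the Jacobian ideal is generated by $u$. It is also the annihilator of the relative $\Ext^2$, so $u$ has a simple zero on $\PP(\Sigma^*)$.

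Hence $\{u=0\}$ is a second component, smooth of dimension three. Its general point $U$ has $\ext^1(U,U)=3$ and $\chi(U,U)=-2$, so it is unobstructed. It is locally free by Lemma \ref{hull}. By semicontinuity, $H^1$ of $U$ vanishes on $l$ and on a general deformation of $C$.\qedhere
\end{step}
\end{proof}

\begin{proof}[Proof of $(\heartsuit)$ and $(\clubsuit)$]
Necessity is Lemma \ref{quadbound}, which also gives the first assertion of Main Theorem \ref{main2}. Existence on a double quadric follows from Lemma \ref{dq} and Proposition \ref{raise}.

When $H$ is very ample, the lines form a curve and satisfy $h^1(\cN_l)\le1$, and $X$ is covered by smooth conics with trivial normal bundle, see \cite{IP}. By \cite[Proposition 4.9]{CF}, there is then an unobstructed $(1,1)$-instanton bundle $U$ whose restrictions to a general line and to a general conic have $H^1=0$. In genus four $\chi(U,U)=-1$, so Proposition \ref{raise} applies.
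\end{proof}

\section{Minimal charge on quartic threefolds}\label{bound}

In this section and the next, $X\subset\PP(V)=\PP^4$ is a smooth quartic. We have $\Phi^4\simeq[2]$ by \cite[\S4]{Kuz1}. So $\Theta=\Phi^2[-1]$ is an involution of $\cA$, and it commutes with $\DD$. Twisting sends $(r,c,s)$ to $(r,c+r,s+4c+2r)$. By \eqref{rr}, the mutation that follows acts as $(r,c,s)\mapsto(-s,c,-r)$. Hence $\Theta$ exchanges $n$ and $k$:
\begin{equation}\label{swap}
\Theta\colon(2n,-n,n-k)\mapsto(2k,-k,k-n).
\end{equation}

\subsection{Restrictions of differential forms}
For $p=1,2,3$ the bundle $\Omega_p=\Omega^p_{\PP^4}(p)|_X$ is acyclic, and $\DD\Omega_p\simeq\Omega_{4-p}$. Put $P=\rL(\cO(-1))[1]$. The Koszul complex gives
\[
\Phi\Omega_1=\Omega_2[1],\quad\Phi\Omega_2=\Omega_3[1],\quad\Phi\Omega_3=P,\quad\Phi P=\Omega_1=\rL(\cO(1))[-1].
\]
In particular $\Theta\Omega_2=P$. There is a triangle $\cO(-1)[1]\to P\to\cO[-1]$, so for $F\in\cA$ we have
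\begin{equation}\label{homP}
\Hom(P,F)=\Hom(\cO(-1)[1],F),\qquad\Hom(F,P)=\Hom(F,\cO[-1]).
\end{equation}

Let $S=\{h=0\}$ be a very general hyperplane section, and $W=\Omega_{\PP^3}(1)|_S$. This bundle is stable, since $W$ and $\bigwedge^2W$ have no sections. Wedging with $h$ gives
\[
0\to W\to\Omega_2|_S\to\textstyle\bigwedge^2W\to0.
\]
In a fibre $W_p$, a subspace of dimension $1,2,3$ has wedge product with $W_p$ of dimension $2,3,3$. So the Kronecker module $W_p\otimes W_p\to\bigwedge^2W_p$ is stable. Therefore, for a vector space $A$ and a subspace $F\subset W_p\otimes A$,
\begin{equation}\label{kron}
\dim(W_p\wedge F)\ge\dim F,\quad\text{with equality only if $F=W_p\otimes Z$ for some $Z\subset A$.}
\end{equation}

\begin{lemma}\label{sub}
Let $F\subset\Omega_2\otimes A$ be saturated. Let $F^+=F|_S\cap(W\otimes A)$, and let $F^-$ be the image of $F|_S$ in $\bigwedge^2W\otimes A$. Write $a,b$ for their ranks, and put $\delta^+=-3c(F^+)-a$ and $\delta^-=-3c(F^-)-2b$.
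\begin{enumerate}[label=\roman*)]
\item We have $\delta^\pm\ge0$ and $-6I(F)=b-a+2\delta^++2\delta^-$.
\item At a general point $W\wedge F^+\subset F^-$. In particular $a\le b$.
\item If $\delta^+=0$ and $a>0$, then $F$ contains a copy of $\Omega_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Item i) follows from the stability of $W$. For ii), fix a general $p\in X$ and let $h$ vary among the linear forms vanishing at $p$. An element of $F^+_p$ extends to a local family $h\wedge w(h)\in F_p$. Its derivative in a direction $h'$ lies in $F_p$ and equals $h'\wedge w$ modulo $h$.

If $\delta^+=0$, then $F^+=W\otimes Z_h$ for some $Z_h\subset A$. For general $h,h'$ through $p$, the space $(h\wedge h')\otimes Z_h$ lies in $F_p$, so $Z_h\subset Z_{h'}$. Thus $Z_h$ does not depend on $h$, and $F$ contains $\Omega_2\otimes Z_h$.
\end{proof}

Taking $A=\C$, we see that $\Omega_2$ is stable. By Bott's formula it is an instanton with $\chi(\Omega_2(1))=h^0(\Omega_2(1))=10$, so $(n,k)=(3,-1)$.

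\subsection{A stability condition of Gepner type}
On $\cB=\Coh^{-1/2}$ consider the charge
\[
Z=-(2e+I)+iI.
\]
An object of $\cB$ with $I=0$ is an extension of a sheaf of dimension at most one by the shift of a semistable sheaf of slope $-1/2$. By Proposition \ref{bg} it has $e>0$, unless it is a sheaf of finite length. As $\cB$ is noetherian and $I$ is discrete, Harder--Narasimhan filtrations exist, as in \cite[\S3.2]{BMT}. We obtain a slicing $\cQ$ of $D^b(X)$ with $\cQ(0,1]=\cB$, where sheaves of finite length have phase $1$. The rays of phases $3/4$ and $1/4$ are given by $e(F)=0$ and $e(F(1))=0$.

\begin{lemma}\label{induce}
\leavevmode
\begin{enumerate}[label=\roman*)]
\item The objects $\cO\in\cQ(\frac34)$ and $\cO(-1)[1]\in\cQ(\frac14)$ are simple in the hearts $\cQ(-\frac14,\frac34]$ and $\cQ(-\frac34,\frac14]$, respectively.
\item The functor $\rL$ preserves $\cQ(\ge\frac34)$ and $\cQ(\le\frac34)$.
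\item There is a slicing $\cP$ of $\cA$, compatible with $Z$, such that $\cA\cap\cQ(J)\subset\cP(J)$ for every half-line $J$. Equality holds for $J=(-\infty,\frac14]$, $(\frac14,\infty)$ and $[\frac34,\infty)$. The charge $Z$ does not vanish on non-zero objects of $\cP(\phi)$.
\end{enumerate}
\end{lemma}

\begin{proof}
i) Both objects have $I=1/2$, the least positive value, and have no subobject with $I=0$ in $\cB$. So they are semistable. In a short exact sequence in the stated heart, all charges lie on the boundary ray. One of the outer terms then has $Z=0$, so it is $T[-1]$ with $T$ of finite length. There are no non-zero maps between $T[-1]$ and our objects, in either direction.

ii) If $F\in\cQ(\ge\frac34)$, then $H^i(F)=\Hom(F,\cO(-1)[3-i])^*$ vanishes for $i\ge2$. If $F\in\cQ(\le\frac34)$, then $H^i(F)=0$ for $i<0$, and by i) the evaluation of $H^0(F)$ is injective on cohomology for the heart $\cQ(-\frac14,\frac34]$. Both claims follow.

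iii) We follow \cite[\S\S4--5]{BLMS}. Let $J$ be a half-open interval of length one containing $3/4$ and $5/4$. The heart $\cQ(J)$ contains $\cO$ and $\cO(-1)[2]$, so its objects have $H^i=0$ for $i\ne0,1$. Hence its truncations preserve $\cA$, and $\cA\cap\cQ(J)$ is the heart of a bounded t-structure on $\cA$. No non-zero object of it has $Z=0$, because sheaves of finite length are not acyclic.

Take $J=(\frac12,\frac32]$. The charges of the subobjects of a given object lie in a lattice, and are bounded by its Harder--Narasimhan polygon for $\cQ$. So Harder--Narasimhan filtrations exist in $\cA\cap\cQ(J)$, cf.\ \cite[Lemma 5.2]{BLMS}, and they define $\cP$. Subobjects and quotients in this heart are such in $\cQ(J)$, which gives the inclusions. Consequently a truncation for $\cQ$ that preserves $\cA$ agrees there with the one for $\cP$. This gives the equalities.
\end{proof}

In particular $\cP[-\frac14,\frac14]\subset\cQ[-\frac14,\frac14]$.

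\begin{proposition}\label{gepner}
We have $Z\circ\Phi=iZ$ on $\cA$, and $\Phi\cP(\phi)=\cP(\phi+\frac12)$ for all $\phi$.
\end{proposition}

\begin{proof}
The first identity follows from the action of $\Phi$ on $(r,c,s)$. Let $\cB'=\cB(1)=\Coh^{1/2}$ and $\cC=\cB\cap\cB'$. Let $\cS$ consist of the torsion-free sheaves with Harder--Narasimhan slopes in $(-\frac12,\frac12]$. Then $(\cC,\cS)$ is a torsion pair in $\cB$, and $(\cS[1],\cC)$ is one in $\cB'$. By Proposition \ref{bg} we have $e\le0$ on $\cS$, so $\cS\subset\cQ(\le\frac34)$.

Given $F'\in\cB'$, write it as an extension of $F_2\in\cC$ by $F_1[1]\in\cS[1]$. Let $K\subset F_2$ be a subobject in $\cB$, and let $K'$ be its part in $\cC$. Then
\begin{equation}\label{compare}
K'\subset F_2\text{ is a subobject in }\cB',\qquad e(K)\le e(K').
\end{equation}

\setcounter{step}{0}
\begin{step}[Show that $\Phi\cP(\ge\frac14)\subset\cP(\ge\frac34)$]
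If $F'\in\cQ[\frac14,1](1)$, its quotients in $\cB'$ have $e\ge0$. By \eqref{compare}, so do the quotients of $F_2$ in $\cB$. Hence $\cQ(\ge\frac14)(1)\subset\cQ(\ge\frac34)$. By Lemma \ref{induce}, this settles $\cP(>\frac14)$.

An object of $\cP(\frac14)$ lies in $\cQ[-\frac14,\frac14]$ and has its charge on the boundary ray. So it is an extension of $T[-1]$, with $T$ of finite length, by an object of $\cQ(\frac14)$. It remains to note that $\rL(T[-1])$ is an iterated extension of ideals of points, which lie in $\cQ(\frac34)$.
\end{step}

\begin{step}[Show that $\Phi\cP(\le\frac14)\subset\cP(\le\frac34)$]
From $\cS\subset\cQ(\le\frac34)$ we get $\cQ(\le0)(1)\subset\cQ(\le\frac34)$. Let $F'\in\cQ(0,\frac14](1)$. Its non-zero subobjects have $e\le0$, and none of them is a sheaf of dimension at most one. So $e(F_1)=0$ and $F_1$ is reflexive. By Proposition \ref{bg} it is semistable of slope zero, hence trivial. Thus $\rL F'=\rL F_2$.

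The subobjects of $F_2$ in $\cB'$ have $e\le0$. None has finite length, since $\Ext^2(T,\cO)=0$ for such a sheaf $T$. By \eqref{compare} we get $F_2\in\cQ(\le\frac34)$, and we apply Lemma \ref{induce}.
\end{step}

So the heart $\Phi\cP[\frac14,\frac54)$ lies in $\cP[\frac34,\frac74]$, and it is a tilt of $\cP[\frac34,\frac74)$. The charge $Z$ sends the non-zero objects of both hearts to the same half-open half-plane. Hence the hearts coincide, and so do their semistable objects.
\end{proof}

\begin{lemma}\label{simple}
If $E$ is an instanton sheaf, then $E$ and $\DD E$ lie in $\cA\cap\cQ(0)\subset\cP(0)$. If $E$ is a stable bundle, then it is simple in $\cP(0)$.
\end{lemma}

\begin{proof}
The objects of $\cQ(0)$ are the complexes in degrees $0,1$ with $\cH^0$ semistable of slope $-1/2$ or zero, and $\cH^1$ of dimension at most one. Since $H^1(E(-t))=0$ for $t\gg0$, we have $\mathcal Ext^2(E,\cO)=0$. This gives the first claim.

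Let $0\to E_1\to E\to E_2\to0$ be exact in $\cP(0)$. The part of $E_1$ in $\cQ(>0)$ has no non-zero map to $E$ or to $E_2[-1]$, so it vanishes. Likewise, so does the part of $E_2$ in $\cQ(<0)$. As $I(E_i)=0$, both $E_i$ lie in $\cQ(0)$. Then $E_2$ is a semistable sheaf of slope $-1/2$, and $E\to E_2$ is onto in codimension one. If $E$ is a stable bundle, it follows that $E_2=0$ or $E_2\simeq E$.
\end{proof}

\subsection{The lower bound}

\begin{theorem}\label{lower}
Let $E\not\simeq\Omega_2$ be a stable $(n,k)$-instanton sheaf on $X$. Then $n+9k\ge0$. If $E$ is locally free, then
\[
n+9k\ge\min\{-2k,10\}.
\]
\end{theorem}

The last inequality says that $n\ge-11k$ or $n\ge10-9k$, which is the bound in $(\diamondsuit)$. To prove it we cut $\Theta E$ at phase zero for $\cQ$, and estimate the additive function
\[
\eta=s+2c-4r=4e+2I-4r
\]
on each piece. This function is invariant under $\DD$, and $\eta(\Theta E)=-(n+9k)$ by \eqref{swap}.

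\begin{proof}
A non-zero map $\Omega_2\to E$ would be an isomorphism. A non-zero map $E\to\Omega_2$ is injective, with non-zero acyclic cokernel of dimension one. Then $E$ is not locally free, $k\ge0$, and we are done. So we assume $\Hom(E,\Omega_2)=\Hom(\DD E,\Omega_2)=0$. The first four steps apply equally to $E$ and to $\DD E$.

\setcounter{step}{0}
\begin{step}[Truncate the rotated instanton]
The object $N=\Theta E$ lies in $\cP(0)\subset\cQ[-\frac14,\frac14]$. So there is a triangle
\[
N'\to N\to M[-1],\qquad N'\in\cQ[0,\tfrac14],\quad M\in\cQ[\tfrac34,1).
\]
By \eqref{homP}, the group $\Hom(M,\cO)$ injects into $\Hom(N,P)=\Hom(E,\Omega_2)=0$. Put
\[
x=\ext^1(M,\cO)=h^2(M(-1)),\qquad y=h^0(M(-1)),\qquad K=\rL M[-1].
\]
Let $0\to\cO^x\to\widetilde M\to M\to0$ be the universal extension in $\cB$, and put $\gamma=c(\widetilde M)-r(\widetilde M)$. Then $c(M)-r(M)=\gamma+x$ and $2I(K)=\chi(M)-2I(M)$. From \eqref{rr} we get
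\[
\eta(M)=2I(K)-\chi(M(-1))+4(\gamma+x).
\]
Since $\chi(M(-1))\le y+x$, this gives
\begin{equation}\label{eta}
\eta(M)\ge(2I(K)-y)+4\gamma+3x.
\end{equation}
\end{step}

\begin{step}[Show that $\gamma\ge0$]
As $\Hom(M,\cO)=0$, we have $\cH^0(\rR M)=\cH^0(\widetilde M)$. Also $\cH^2(\rR N')=0$, because $N'$ lies in degrees at most one and $\Ext^{<0}(N',\cO)=0$. Since $\rR N=(\Phi E)(1)[-1]$, the sheaf $\cH^0(\widetilde M)$ is a quotient of $\cH^0(\Phi E)(1)$. Now consider the exact sequence
\[
\cH^0(E)(1)\to\cH^0(\Phi E)\to H^1(E(1))\otimes\cO\to\cH^1(E)(1).
\]
Its first term is semistable of slope $1/2$, and its last term has dimension at most one. So the torsion-free quotients of $\cH^0(\Phi E)$ have non-negative slope. When $E$ is a sheaf, those of slope zero are trivial.

Thus $\cH^0(\widetilde M)$ contributes non-negatively to $\gamma$. The sheaf $\cH^{-1}(\widetilde M)$ has slope at most $-1/2$, so it contributes positively unless it is zero. Hence $\gamma\ge0$. Moreover $\widetilde M\in\cQ(<1)$ has no subobject of dimension at most one. Therefore
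\begin{equation}\label{gamma0}
\text{if $E$ is a bundle and $\gamma=0$, then $\widetilde M\simeq\cO(1)^\rho$ for some $\rho\ge0$.}
\end{equation}
\end{step}

\begin{step}[Show that $y\le2I(K)$]
By Lemma \ref{induce}, we have $K\in\cP(\le\frac34)$ and $\rL N'\in\cP(\ge-\frac14)$. The triangle $\rL N'\to N\to K$ then gives $K\in\cP[0,\frac34]$. So $F=\Phi^{-1}K$ lies in $\cP[-\frac12,\frac14]$. Let $F_1$ be its part in $\cP[0,\frac14]$. Since $H^{<0}(M)=0$, we have
\[
H^0(M(-1))=H^1(K(-1))=\Hom(\Omega_1,K)=\Hom(P,F_1)=\Hom(\cO(-1)[1],F_1).
\]
By Lemma \ref{induce} i), the evaluation $\cO(-1)^y[1]\to F_1$ is injective in $\cQ(-\frac34,\frac14]$. Its cokernel $F_2$ lies in $\cQ[-\frac14,\frac14]$. The function $\operatorname{Re}Z+\operatorname{Im}Z$ is non-negative there, and it equals $1$ on $\cO(-1)[1]$. Hence
\begin{equation}\label{chain}
y\le\operatorname{Re}Z(F_1)+\operatorname{Im}Z(F_1)\le2\operatorname{Re}Z(F_1)\le2\operatorname{Re}Z(F)=2I(K).
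\end{equation}
\end{step}

\begin{step}[Show that $y<2I(K)$ if $E$ is a bundle and $M\ne0$]
Suppose that equality holds throughout \eqref{chain}. Then $F_1\in\cP(\frac14)$ and $Z(F_2)=0$, and the cone $\overline K$ of $\Phi F_1\to K$ lies in $\cP(0)$. There are no non-zero maps from $\rL N'[1]$ or from $\Phi F_1[1]$ to $\cP(0)$, so $N\to\overline K$ is an epimorphism in $\cP(0)$. By Lemma \ref{simple} and Proposition \ref{gepner}, the object $N$ is simple.

If $N\simeq\overline K$, then $N\to K$ is a split monomorphism, so $N'\to N$ is zero. This forces $N'=0$, contrary to $I(N)=0$ and $I(M)>0$.

If $\overline K=0$, then $F=F_1$ has the invariants $r,c,e$ of $\cO(-1)^y[1]$. So those of $K$, and hence of $M$, are a multiple of those of $\cO$. For $M$ the multiple is positive, as $I(M)>0$. Then $\gamma+x=c(M)-r(M)<0$, contrary to Step 2.
\end{step}

\begin{step}[Add the contributions of the two sides]
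Write $N'$ as an extension of $N^0\in\cQ(0)$ by $N^+\in\cQ(0,\frac14]$. Let $M'$ be the object attached to $\DD E$ in Step 1. Up to sheaves of finite length, $\DD$ preserves $\cQ(0)$ and exchanges $\cQ(0,1)$ with $\cQ(-1,0)$. Indeed these categories depend only on $\cB$, and \cite[Proposition 5.1.3]{BMT} applies. Since $\Theta\DD E=\DD N$, the objects $M'[-1]$ and $\DD N^+$ have the same $r,c,e$. Moreover $r(N^0)\ge0$ and $e(N^0)\le0$, so $\eta(N^0)\le0$. From $I(N)=0$ and $r(N)=2k$ we deduce
\[
I(M)=I(M'),\qquad-2k\le r(M)+r(M'),\qquad n+9k\ge\eta(M)+\eta(M').
\]
By \eqref{eta} and Steps 2 and 3, this proves $n+9k\ge0$.

Now let $E$ be locally free. By \eqref{eta}, \eqref{gamma0} and Step 4, each of $M,M'$ is of one of two types:
\begin{enumerate}[label=(\alph*)]
\item $\gamma=0$; then $\eta=\rho+3x$, $r=\rho-x$ and $2I=3\rho-x$;
\item $\gamma\ge1$; then $\eta\ge5$ and $2I\ge3r$.
\end{enumerate}
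If both have type (a), then $n+9k\ge r(M)+r(M')\ge-2k$. If both have type (b), then $n+9k\ge10$. In the mixed case, $I(M)=I(M')$ shows that both ranks are at most $\rho$. So $-k\le\rho$, and $n+9k\ge5-k\ge\min\{-2k,10\}$.\qedhere
\end{step}
\end{proof}

\section{Instantons of high rank on quartic threefolds}\label{exist}

We now realise all the pairs $(n,k)$ allowed by Theorem \ref{lower}. We will need rational curves of all degrees.

\begin{lemma}\label{curves}
The quartic $X$ contains integral rational curves of each degree $m\ge1$. For $m\ge6$ it contains two disjoint smooth ones.
\end{lemma}

\begin{proof}
There are lines and free conics. Take a general member of a family of free curves of degree $m$, birational onto their images. It meets the ample surface swept out by the lines and is not contained in it. It also avoids the finitely many points that lie on infinitely many lines. Attach a line to it. The nearby reducible stable maps depend on $m$ parameters, while the space of stable maps has dimension at least $m+1$. So we get free curves of degree $m+1$, again birational onto their images. They pass through two general points if the original curves do.

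By \cite[IV.4.14]{Kol}, two general points are joined by a free curve of degree at most $6$, obtained by smoothing a chain of at most three conics. So there are very free curves of each degree $m\ge6$. Their general deformations are embedded and avoid any given curve, see \cite[II.3]{Kol}.
\end{proof}

\subsection{Non-negative charge}

\begin{proposition}\label{zero}
Let $C\subset X$ be an integral rational curve of degree $f$. Then $B_C=\Theta(T_C[-1])$ is a stable $(f,0)$-instanton bundle, with $\DD B_C\simeq B_C$ and $h^0(B_C^*)=3f$.
\end{proposition}

\begin{proof}
The sheaf $T_C(1)$ is $0$-regular and has $f$ sections. Let $G$ be the kernel of $\cO^f\to T_C(1)$. The analogous kernel on $\PP^4$ is $1$-regular, and $G$ is its quotient by $\cO_{\PP^4}(-4)^f$. So $G$ is acyclic, $G(1)$ is globally generated, and $H^{>0}(G(t))=0$ for $t\ge0$. We get
\[
0\to B_C\to\cO^{3f}\to G(1)\to0.
\]
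As a second syzygy of $T_C$, the sheaf $B_C$ is locally free. The sequence gives the instanton conditions and $h^0(B_C^*)=h^3(B_C(-1))=3f$. Self-duality is inherited from $T_C[-1]$.

Let $S$ be a very general hyperplane section, meeting $C$ at $p_1,\dots,p_f$. Then $G|_S\simeq\bigoplus\cI_{p_i}$, and $B_C|_S\simeq\bigoplus F_{p_i}$ with $F_p=\ker(\cO_S^3\to\cI_p(1))$. The $F_p$ are stable of rank two. They are pairwise non-isomorphic, since $\cI_p(1)$ is the cokernel of the coevaluation map of $F_p$. So $B_C$ is semistable, and a saturated subsheaf of the same slope singles out a subset of $C\cap S$. The variety of pairs $(p,S)$ with $p\in C\cap S$ is irreducible, so this subset is empty or everything.
\end{proof}

\begin{proposition}\label{positive}
For all $n,k\ge1$ there is a stable $(n,k)$-instanton bundle on $X$.
\end{proposition}

\begin{proof}
Let $U$ be the $(1,1)$-instanton of \cite[Proposition 4.9]{CF}, recalled at the end of \S\ref{quadric}. Here $\chi(U,U)=-2$, so Proposition \ref{raise} settles the range $k\ge n$.

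We claim that $\Theta U$ is an instanton bundle. We have $h^0(U(1))\ge2$. A section vanishes on a locally complete intersection curve $Y$ of degree $4$ with trivial dualising sheaf, lying in a hyperplane section $S$. This curve is not planar. So the Serre construction on $\PP^3$ gives a twist of a semistable bundle with $c_1=c_2=0$. That bundle is trivial, so $Y$ is an intersection of two quadrics. It follows that $\Phi U=\cI_{Y/S}(1)$ and $\Theta U=\ker(\cO^2\to\cI_{Y/S}(2))$, which proves the claim.

Let $k<n$. Proposition \ref{raise} gives a stable $(k,n)$-instanton bundle $E'$ near $U^k\oplus\bigoplus T_{C_i}[-1]$. The functor $\Theta$ acts on families, so $E=\Theta E'$ is a small deformation of the polystable bundle $(\Theta U)^k\oplus\bigoplus B_{C_i}$. Thus $E$ is an $(n,k)$-instanton bundle, and it is simple in $\cP(0)$ because $E'$ is. By Lemma \ref{limit}, a saturated subsheaf of $E$ of the same slope is an acyclic subbundle, hence a subobject in $\cP(0)$. So $E$ is stable.
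\end{proof}

Direct sums of copies of $\Omega_2$ and of rank-2 instantons now realise every $(n,k)$ with $-n/3\le k<0$. With Corollary \ref{first} and Theorem \ref{lower}, this completes the proof of Main Theorem \ref{main2}.

\subsection{Negative charge from matrices of quadrics}

\begin{proposition}\label{eleven}
For all $j\ge1$ and $n\ge11j$ there is a stable $(n,-j)$-instanton bundle on $X$.
\end{proposition}

\begin{proof}
We have $\Ext^3(\cO(1),\cO(-2))=S^2V$. So a $j\times j$ matrix $q$ with entries in $S^2V$ defines a triangle
\[
\cO(-2)^j[1]\to N_q\to\cO(1)^j[-1].
\]
The object $N_q$ is acyclic when $q$ gives an isomorphism $(V^*)^j\to V^j$. In that case $E_q=\Theta N_q$ has the Chern character of an $(11j,-j)$-instanton, by \eqref{swap}.

\setcounter{step}{0}
\begin{step}[Describe $E_q$ by a monad when $j=1$]
Apply $\rL$ to the triangle and to the sequence $0\to\cO(-2)\to V\otimes\cO(-1)\to\Omega_3\to0$. We find that $N_q$ is filtered by $\Omega_3$, $P\otimes V$ and $\Omega_1$. Applying $\Theta$, we see that $E_q$ is the complex
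\[
\Omega_3\xrightarrow{\alpha}\Omega_2\otimes V\xrightarrow{\beta}\Omega_1
\]
in degrees $-1,0,1$. Here $\beta$ is the evaluation of $\Hom(\Omega_2,\Omega_1)=V$, that is, contraction. The map $\alpha$ is given by a tensor $\theta\in V\otimes V$, which is symmetric because $\beta\alpha=0$. It is non-degenerate, because $\Hom(E_q,\Omega_2)=\Hom(N_q,\cO[-1])=0$. So the complex is a monad, and $E_q$ is a bundle of rank $22$. Bott's formula gives $H^1(E_q(-1))=H^2(E_q(1))=0$.
\end{step}

\begin{step}[Check stability when $j=1$]
Restrict to a very general $S=\{h=0\}$, and put $V'=\ker h$. Then $V=V'\oplus\C\theta(h)$, and the component of $\theta$ in $S^2V'$ is non-degenerate. The filtration of $\Omega_2|_S$ yields an exact sequence $0\to U^+\to E_q|_S\to U^-\to0$, with
\[
U^+=\ker(W\otimes V'\to\cO_S),\qquad U^-=\operatorname{coker}(\textstyle\bigwedge^3W\to\bigwedge^2W\otimes V')\simeq(U^+)^*(-1).
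\]
The bundle $U^+$ has rank $11$ and $c=-4$, and it contains no copy of $W$. So a subsheaf of rank $a>0$ satisfies $3c+a\le-1$. Hence $U^+$ and $U^-$ are stable, with $I(U^\pm)=\pm3/2$.

Let $F\subset E_q$ be saturated. Let $F^+=F|_S\cap U^+$, and let $F^-$ be the image of $F|_S$ in $U^-$. Call their ranks $a$ and $b$. Apply Lemma \ref{sub} ii) to the preimage of $F$ in $\ker\beta$. At a general point $p$, it shows that $W_p\wedge F^+_p$ lies in the preimage of $F^-_p$ in $\bigwedge^2W_p\otimes V'$, which has dimension $b+1$.

Suppose that $a>b$. By \eqref{kron}, we have $F^+_p=W_p\otimes Z$, and this preimage is $\bigwedge^2W_p\otimes Z$. As $W_p\otimes Z\subset U^+_p$, the space $Z$ annihilates $W_p$, so $\dim Z\le1$. But the preimage contains the image of $\bigwedge^3W_p$, a tensor of rank three. This is impossible, so $a\le b$. Hence $I(F)\le3(a-b)/22\le0$, with equality only for $a=b\in\{0,11\}$. So $E_q$ is stable.
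\end{step}

\begin{step}[Increase $j$]
Suppose that $E_{q_1}\not\simeq E_{q_2}$ are stable bundles, with $q_1$ of size $j$ and $q_2$ of size one. Consider the family of matrices
\[
\begin{pmatrix}q_1&tu'\\tu&q_2\end{pmatrix}.
\]
The component of its Kodaira--Spencer class in $\Ext^1(N_{q_1},N_{q_2})$ is the image of $u\in(S^2V)^j$. The kernel of this map comes from $\Hom(\cO(1)^j,\cO(1))$ and $\Hom(\cO(-2)^j,\cO(-2))$, so it has dimension at most $2j<15j$. The same holds for $u'$. For general $u,u'$ we apply $\Theta$ and Lemma \ref{limit} i). This gives the case $n=11j$ for all $j$.
\end{step}

\begin{step}[Increase $n$]
Let $E_q$ be a stable bundle, and $T=T_C$ with $\deg C=n-11j>0$. Choose non-zero classes
\[
u\in\Ext^1(\cO(1)^j,T)=H^1(T(-1))^j,\qquad u'\in\Ext^3(T,\cO(-2)^j)=(H^0(T(1))^*)^j.
\]
Let $A_t$ be the extension of $\cO(1)^j$ by $T$ with class $tu$. The spaces $\Ext^3(A_t,\cO(-2)^j)$ form a vector bundle on the affine line, and they surject onto $\Ext^3(T,\cO(-2)^j)$. Choose a section that equals $(q,0)$ at $t=0$ and restricts to $tu'$ on $T$. It defines a deformation of $N_q\oplus T[-1]$.

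The off-diagonal Kodaira--Spencer components are the images of $u$ and $u'$. They are non-zero, since $\Hom(\cO(-2)[2],T)=\Hom(T,\cO(1))=0$. Applying $\Theta$ gives a deformation of $E_q\oplus B_C$, and we conclude by Lemma \ref{limit} i).\qedhere
\end{step}
\end{proof}

\subsection{Negative charge from pairs of rational curves}
For $j\le5$ we have $9j+10\ge11j$. So the next result completes the proof of $(\diamondsuit)$.

\begin{proposition}\label{nine}
For all $j\ge6$ and $n\ge9j+10$ there is a stable $(n,-j)$-instanton bundle on $X$.
\end{proposition}

\begin{proof}
Let $C,C'$ be disjoint smooth rational curves of degree $m=j+3$, with ideals $J,J'$. Put $p=3m-6\ge21$.

\setcounter{step}{0}
\begin{step}[Construct a bundle with $n=9j+10$]
For an acyclic bundle $F$, Serre duality gives $\Ext^1(J,F)=H^0(F(1)\otimes\omega_C)$. For $F=\Omega_2$ this space has dimension at least $p$, by Riemann--Roch. Since $C\simeq\PP^1$, we can choose $p$ independent elements without a common zero. They define an extension
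\[
0\to\Omega_2^p\to\cG\to J\to0
\]
with $\cG$ locally free and $\Hom(\cG,\Omega_2)=0$. Define $\cG'$ in the same way from $C'$. Dualising, we get a triangle $\DD J'\to\DD\cG'\to\Omega_2^p$, that is, an exact sequence
\[
0\to\cO(-1)\to\DD\cG'\to\Omega_2^p\to\omega_{C'}\to0.
\]
The obstruction to lifting the class of $\cG$ to $\Ext^1(J,\DD\cG')$ lies in
\[
\Ext^2(J,\DD J')=H^1(\cI_{C\cup C'})^*=\C.
\]
It is the trace of the matrix of a bilinear form in the two chosen bases. After changing one basis, we may assume that it is zero. We obtain an extension
\[
0\to\DD\cG'\to E\to J\to0,
\]
and a map $E\to\cG$ with kernel $\cO(-1)$, which is onto away from $C'$. Hence $E$ is locally free. It is acyclic, and the sequences give $H^1(E(-1))=H^2(E(1))=0$. Its invariants are $I(E)=0$, $n=3p+1=9j+10$ and $k=2m-3-p=-j$.
\end{step}

\begin{step}[Check stability]
In codimension one, $E$ is filtered by $\cO(-1)$, $\Omega_2^p$ and $\cO$. Let $0\ne F\subsetneq E$ be saturated, with $I(F)\ge0$. Let $F_1$ be the image of $F\cap\DD\cG'$ in $\Omega_2^p$, and let $F_2$ be the image of $F$ in $\cO$. Then $I(F_1)\le0$ and $I(F_2)\le1/2$.

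If $F$ contains $\cO(-1)$, both inequalities are equalities. Then $E/F$ agrees in codimension one with a non-zero sum of copies of $\Omega_2$. This contradicts $\Hom(\cG,\Omega_2)=0$.

So $F\cap\cO(-1)=0$, and $F_1\simeq F\cap\DD\cG'$ is reflexive. It is non-zero, because $H^0(E)=0$. It contains no copy of $\Omega_2$, because $\Hom(\cG',\Omega_2)=0$. Hence $I(F_1)=-1/2$ and $I(F_2)=1/2$, and $F_1$ is saturated. In codimension one, $\Omega_2^p/F_1$ is a quotient of $\cG$, so it has no non-zero map to $\Omega_2$. In other words, the annihilator $F_1^\perp\subset\DD\Omega_2^p\simeq\Omega_2^p$ contains no copy of $\Omega_2$ either. It also has $I=-1/2$.

For $F_1$, Lemma \ref{sub} gives $b-a+2\delta^++2\delta^-=3$ with $a\le b$. So one of $\delta^\pm$ vanishes. If $\delta^-(F_1)=0$, then $\delta^+(F_1^\perp)=0$. By symmetry we may thus assume $\delta^+=0$, and then $a=0$ by Lemma \ref{sub} iii). Two cases remain.
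\begin{itemize}
\item If $(b,\delta^-)=(3,0)$, then $F_1^\perp$ has $\delta^+=0$ and $a=3p-3>0$. So it contains a copy of $\Omega_2$.
\item If $(b,\delta^-)=(1,1)$, then $F_1\simeq\cO(-1)$ is given by $p$ sections of $\Omega_2(1)$. They are dependent, as $p>10$. So $\Omega_2^p/F_1$ maps onto $\Omega_2$.
\end{itemize}
Both are impossible, so $E$ is stable.
\end{step}

\begin{step}[Increase $n$]
Let $B$ be a bundle from Proposition \ref{zero}, with $f=n-9j-10>0$. Then $\ext^1(J,B)\ge f(m-2)\ge7f$. The kernel of $\Ext^1(J,B)\to\Ext^1(E,B)$ is a quotient of $\Hom(\DD\cG',B)=\Hom(B,\cG')$. As $\Hom(B,\Omega_2)=0$, this embeds in $H^0(B^*)$, so it has dimension at most $3f$. Dually, the same estimates hold for $\Ext^1(B,\DD J')\to\Ext^1(B,E)$.

We can therefore choose $u\in\Ext^1(J,B)$ and $u'\in\Ext^1(B,\DD J')$ outside these kernels, with $u'u=0$ in $\Ext^2(J,\DD J')=\C$. Repeat Step 1 with $\Omega_2^p\oplus B$ in place of $\Omega_2^p$, using $tu$ and $tu'$ on the new summand. The obstruction vanishes for all $t$. So we get a deformation of $E\oplus B$ over the affine line, whose off-diagonal Kodaira--Spencer components are the images of $u$ and $u'$. We conclude by Lemma \ref{limit} i).\qedhere
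\end{step}
\end{proof}

\section{Instantons on sextic double solids}\label{solid}

Let $\pi\colon X\to\PP^3$ be a sextic double solid and let $S\in|H|$ be smooth, so that $S$ is a double cover of a plane. We write $\Gamma=S\cap S'$ for a general $S'\in|H|$. This curve has genus two, and $\cO_\Gamma(1)=\omega_\Gamma$. In this section degrees on surfaces are intersection numbers with $H$, so instantons have slope $-1$ on $S'$. We build our instantons from bundles on $S$.

\subsection{From bundles on a K3 section to instantons}
For a globally generated bundle $N$ on $\Gamma$, put $\Psi(N)=\ker(H^0(N)\otimes\cO_{S'}\to N)$. Call $N$ \textbf{Ulrich} if $N(-1)$ is acyclic, that is, if $\pi_*N$ is trivial. Ulrich bundles form an abelian category, whose simple objects are stable of slope $3$. On it $\Psi$ is exact and fully faithful, as it agrees with the spherical twist along $\cO_{S'}$ up to a shift.

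\begin{lemma}\label{psi}
If $N=\omega_\Gamma$, or if $N$ is a stable Ulrich bundle, then $\Psi(N)$ is stable of slope $-1$.
\end{lemma}

\begin{proof}
Let $\lambda\in\{2,3\}$ be the slope of $N$. The kernel of the evaluation on $\Gamma$ is $\omega_\Gamma^{-1}$ or $\sigma^*N(-3)$, where $\sigma$ is the covering involution. So it is stable of slope $-\lambda$, and it has the same rank as $N$.

Let $F\subset\Psi(N)$ be a non-zero proper saturated subsheaf of rank $\rho$. Suppose that its saturation in the trivial bundle has degree $-\delta\le0$, and that its image in $N$ has rank $t$. Then $\deg F=-\delta-2t$. Restricting to $\Gamma$ gives $\delta\ge\lambda(\rho-2t)$, with strict inequality if $\rho=2t$. In all cases $\delta>\rho-2t$, that is, $\deg F<-\rho$.
\end{proof}

\begin{proposition}\label{fromK3}
Let $L$ be a stable bundle of rank $b$ on $S$ such that $L|_\Gamma$ is acyclic, and put $a=-\chi(L)$. Then $X$ carries a stable $(a+b,-a)$-instanton bundle.
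\end{proposition}

\begin{proof}
Put $n=a+b$.
\setcounter{step}{0}
\begin{step}[Construct the bundle]
The bundle $\pi_*L(1)$ is trivial on a general line of $\PP^2$. So $H^0(L)=H^2(L(-1))=0$ and $h^1(L)=a$. Let $\cV$ be the universal extension of $\cO_{\PP^2}(1)^a$ by $\pi_*L(1)$. Then $\cV(-1)$ is acyclic and $\cV$ is $0$-regular. Beilinson's theorem gives
\begin{equation}\label{steiner}
0\to\cO_{\PP^2}(-1)^a\to\cO_{\PP^2}^{2n}\to\cV\to0.
\end{equation}
Let $\cL$ be the push-out of $\pi^*\cV$ along $\pi^*\pi_*L(1)\to L(1)$. It is globally generated, and we have
\[
0\to L(1)\to\cL\to\cO_S(1)^a\to0,\qquad0\to\cV\to\pi_*\cL\to\cO_{\PP^2}(-2)^a\to0.
\]
Hence $H^\bullet(\cL)=H^0(\cL)=\C^{2n}$, and $H^0(\cL(-1))$, $H^1(\cL(-1))$, $H^1(\cL(1))$ all vanish. So
\[
E=\ker(\cO^{2n}\to\cL)
\]
is an acyclic bundle with $I(E)=0$ and $H^1(E(-1))=H^2(E(1))=0$. Since $\chi(E(1))=2n+a$, its charge is $-a$.
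\end{step}

\begin{step}[Restrict to a general section]
Put $N=L(1)|_\Gamma$, which is Ulrich. Then $\cL|_\Gamma\simeq N\oplus\omega_\Gamma^a$, and
\[
E|_{S'}\simeq\Psi(N)\oplus\Psi(\omega_\Gamma)^a.
\]
By Lemma \ref{psi}, $E$ is semistable. The stable factors of the two summands have different Chern characters. So, if $F\subset E$ is saturated of the same slope, then
\[
F|_{S'}=\Psi(N'\oplus\omega_\Gamma^{a'})
\]
for an Ulrich subbundle $N'\subset N$ and a summand $\omega_\Gamma^{a'}\subset\omega_\Gamma^a$. In particular the saturation of $F$ in $\cO^{2n}$ has degree zero, so it is $\Xi\otimes\cO$ for a subspace $\Xi\subset\C^{2n}$.

The subsheaf $\cL'\subset\cL$ generated by $\Xi$ restricts to $N'\oplus\omega_\Gamma^{a'}$ on $\Gamma$. Thus $\cL'\cap L(1)$ restricts to $N'$. By the stability of $L$, either $N'=0$ or $N'=N$. The image of $\cL'$ in $\cO_S(1)^a$ has as its reflexive hull a summand $\cO_S(1)^{a'}$.
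\end{step}

\begin{step}[Check stability]
If $N'=0$, then $\cO_S(1)^{a'}$ embeds in $\cL$. As $H^0(\cL(-1))=0$, we get $a'=0$ and $F=0$.

If $N'=N$, put $m=a-a'$, so that $\C^{2n}/\Xi$ has dimension $2m$. From \eqref{steiner} we get a complex
\[
\cO_{\PP^2}(-1)^a\to\cO_{\PP^2}^{2m}\to\cO_{\PP^2}(1)^m.
\]
The second map is surjective, and the complex is exact in the middle on the line $\pi(\Gamma)$. So the kernel of the second map has rank $m$ and degree $-m$, and is generically generated by copies of $\cO_{\PP^2}(-1)$. It is therefore $\cO_{\PP^2}(-1)^m$. Comparing second Chern characters gives $m=0$, so $F=E$.\qedhere
\end{step}
\end{proof}

\subsection{The very general double solid}

\begin{lemma}\label{nl}
Let $X$ be very general. For all $a\ge0$ and $b\ge1$ there are a smooth $S\in|H|$ and a stable bundle $L$ of rank $b$ on $S$, with $\chi(L)=-a$ and $L|_\Gamma$ acyclic. For $(a,b)=(0,1)$ we may also assume $\Ext^2_X(L,L)=0$.
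\end{lemma}

\begin{proof}
Let $b=1$. Consider the lattice with $H^2=2$, $H\cdot D=1$ and $D^2=-4-2a$. It has no root orthogonal to $H$ and no isotropic class of degree one. So it is the Picard lattice of a double plane branched along a smooth sextic $f(x_0,x_1,x_2)$. The nearby sextics on which $D$ stays algebraic form a smooth hypersurface.

Take the double solid branched along $f+x_3u$, for a general quintic $u$. Moving the plane to $x_3=\varepsilon\ell$ deforms $f$ in the direction $\ell u|_{x_3=0}$. For general $\ell$ and $u$ this is transverse to the hypersurface. So every nearby double solid has a smooth section with such a class $D$, and the same transversality holds there. This is then true for a very general $X$ and all $a$ at once.

Put $L=\cO_S(D)$, so that $\chi(L)=-a$. A curve of degree one has square $-2$, so $H^0(L)=0$. Thus $\pi_*L(1)$ is semistable of rank two and degree zero. By the Grauert--M\"ulich theorem it is trivial on a general line, so $L|_\Gamma$ is acyclic. Finally, $\Ext^2_X(L,L)$ is the cokernel of the obstruction map $H^0(\cO_S(1))\to H^2(\cO_S)$, which is non-zero by transversality.

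For $b\ge2$ we work on the surface found for $a=0$. Put $L_0=\cO_S(D)$ and $L_1=\cO_S(H-D)$. The argument above shows that both are acyclic on $\Gamma$, and $\chi_S(L_0,L_1)=-7$. Let $L'$ be a stable deformation of a sum of $b-1$ copies of these. Then $\chi_S(L',L_0)+\chi_S(L',L_1)=-5(b-1)$, so $\chi_S(L',L_i)\le-3$ for some $i$. As $\ext^2_S(L'\oplus L_i,L'\oplus L_i)=2$, Lemma \ref{limit} ii) gives a stable deformation of $L'\oplus L_i$. By induction this settles $a=0$.

To increase $a$ by one, take the kernel of a surjection onto a point outside $\Gamma$. The moduli space of stable sheaves on $S$ is smooth, and its dimension grows by $2b$. The sheaves that are not locally free account for only $b+1$ new parameters. So the kernel deforms to a stable bundle, which is still acyclic on $\Gamma$.
\end{proof}

\begin{proof}[Proof of $(\spadesuit)$]
Necessity is Corollary \ref{first}. Lemma \ref{nl} and Proposition \ref{fromK3} give all the pairs with $1-n\le k\le0$.

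For $(a,b)=(0,1)$ the bundle obtained is $U=\ker(\cO^2\to L(1))=\Phi L[-1]$. It is unobstructed, because $\Phi$ is an equivalence, and $\chi(U,U)=-1$. By generic smoothness the lines of $X$ are ordinary, and only finitely many of them lie in $S$. On any other line $l$ the bundle $U^*$ is generically globally generated, so $H^1(U|_l)=0$. Proposition \ref{raise} now gives all $k\ge0$. This ends the proof of Main Theorem \ref{main}.
\end{proof}

\end{document}
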